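\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}
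\allowdisplaybreaks

\begin{document}

\title[Determinantal matrices of arbitrary row weight]{Cokernels of determinantal row-sparse matrices: arbitrary row weights and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be the random $n\times n$ integral matrix of M\'esz\'aros and Lee--Yu, whose rows are sums of $k_n\ge 3$ standard basis vectors and whose law is weighted by the squared determinant. We determine the asymptotic distribution of the Sylow subgroups of $\cok(A_n)$ for every sequence $(k_n)$ and every prime, including $2$ and the primes dividing $k_n$. This gives a necessary and sufficient condition for convergence to the Cohen--Lenstra distribution. We also treat all primes simultaneously and compute the asymptotic probability that $\cok(A_n)$ is cyclic. For $k_n=3$ it is approximately $0.4826$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

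A $2$-dimensional hypertree is a $\bQ$-acyclic $2$-complex with complete $1$-skeleton. In view of Kalai's enumeration formula \cite{Kal83}, it is natural to sample one with probability proportional to the squared order of its first homology group. Kahle and Newman \cite{KN22} conjectured that the $p$-Sylow subgroup of this group converges to the Cohen--Lenstra distribution \cite{CL84}
$$
\nu_{\CL,p}(G)=\frac{1}{|\Aut(G)|}\prod_{i=1}^\infty(1-p^{-i}).
$$
M\'esz\'aros \cite{Mes24} showed that this fails for $p=2$, and Jung \cite{Jun26} recently proved it for odd $p$.

We study a matrix model motivated by that conjecture. Let $k=k_n\ge3$. For $x=(x_1,\ldots,x_k)\in[n]^k$, put $b(x)=e_{x_1}+\cdots+e_{x_k}\in\Z^n$, and let $B_n$ be the matrix having these vectors as its rows. Choose an $n$-element set $X_n\subset[n]^k$ with probability proportional to the squared determinant of the corresponding submatrix of $B_n$, and call this submatrix $A_n$. Its cokernel $\cok(A_n)$ is the quotient of $\Z^n$ by the span of the rows. For a finite set of primes $\cP$, write $G_\cP=\bigoplus_{p\in\cP}G_p$, where $G_p$ is the $p$-Sylow subgroup of $G$, and write $\nu_{\CL,\cP}=\prod_{p\in\cP}\nu_{\CL,p}$.

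The model with $k=3$ is due to M\'esz\'aros \cite{Mes23}, who proved that $\cok(A_n)_\cP$ converges to $\nu_{\CL,\cP}$ if $2,3\notin\cP$. Lee and Yu \cite[Theorem 1.1]{LY25} reached the same conclusion under the following three assumptions: no prime in $\cP$ divides $k_n$ for large $n$; $k_n=n^{o(1)}$; and $k_n/\log\log n\to\infty$ if $2\in\cP$. They also showed that the conclusion fails at $p=2$ for constant $k_n$, without identifying the limit.

We remove all three assumptions. Let $T_k\in(0,1)$ and $\lambda_k>0$ be defined by
$$
T_ke^{-T_k}=(k-1)e^{-(k-1)},\qquad \lambda_k=\log\frac{1+T_k}{1-T_k}.
$$
Note that $\lambda_k\to0$ as $k\to\infty$. Let $N$ be a Poisson random variable with mean $\lambda_k$. For a finite abelian $p$-group $G$, put
\begin{equation}\label{eq:law}
\nu_{k,p}(G)=\nu_{\CL,p}(G)\cdot\bE\,\#\Sur\Big(G,\big(\Z/k\Z\oplus(\Z/2\Z)^N\big)_p\Big),
\end{equation}
where $\Sur$ denotes the set of surjective homomorphisms. This is a probability distribution (see \eqref{eq:mass}), and it equals $\nu_{\CL,p}$ when $p\nmid 2k$.

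\begin{thm}\label{thm:local}
For every sequence $k_n\ge3$ and every finite set of primes $\cP$,
$$
\lim_{n\to\infty}\sum_G\Big|\bP(\cok(A_n)_\cP\cong G)-\prod_{p\in\cP}\nu_{k_n,p}(G_p)\Big|=0,
$$
where $G$ runs over the isomorphism classes of finite abelian groups with $G=G_\cP$.
\end{thm}

\begin{cor}\label{cor:iff}
The distribution of $\cok(A_n)_\cP$ converges to $\nu_{\CL,\cP}$ if and only if the following hold:
\begin{enumerate}
\item no prime in $\cP$ divides $k_n$ for all sufficiently large $n$;
\item if $2\in\cP$, then $k_n\to\infty$.
\end{enumerate}
\end{cor}

Along the way we show that $\bE\,\#\Sur(\cok(A_n),G)\to1$ whenever $k_n\to\infty$ and $\gcd(k_n,|G|)=1$ (Proposition \ref{prop:lifts}(1)). This answers the question raised after \cite[Theorem 1.4]{LY25}.

Theorem \ref{thm:local} cannot decide whether $\cok(A_n)$ is cyclic, since that depends on primes which may be exponentially large in $n$. Our second theorem includes these primes. If $G=\prod_pG_p$ is a product of finite abelian $p$-groups, let $G_{[\cP]}$ be the product of those $G_p$ for which $p\in\cP$ or $G_p$ is not cyclic. Let $\mathcal{Y}_k$ be the product, over all primes $p$, of independent random groups with distributions $\nu_{k,p}$.

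\begin{thm}\label{thm:global}
For every sequence $k_n\ge3$ and every finite set of primes $\cP$, the total variation distance between the distributions of $\cok(A_n)_{[\cP]}$ and $(\mathcal{Y}_{k_n})_{[\cP]}$ tends to $0$.
\end{thm}

\begin{cor}\label{cor:cyclic}
Uniformly in $k\ge3$, as $n\to\infty$,
$$
\bP(\cok(A_n)\text{ is cyclic})=\frac{e^{-\lambda_k}\big(1+\frac23\lambda_k\one_{\{k\text{ odd}\}}\big)}{\zeta(6)\prod_{i\ge4}\zeta(i)}\prod_{p\mid k}\frac{p^2-p}{p^2-p+1}+o(1).
$$
\end{cor}

For $k=3$ we have $\lambda_3\approx0.8625$, and the limit is approximately $0.4826$. The constant $\zeta(6)^{-1}\prod_{i\ge4}\zeta(i)^{-1}\approx0.8469$ is the one found by Nguyen and Wood \cite{NW22} for matrices with independent entries. Theorem \ref{thm:global} does not describe the orders of the cyclic Sylow subgroups at primes growing with $n$. In particular, we do not determine the probability that $\det A_n$ is squarefree.

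We use several ideas from earlier work. The determinant formula of Lemma \ref{lem:label} and the use of Kullback--Leibler divergence come from \cite{Mes23, LY25}. The variable $N$ counts certain odd unicyclic graphs formed by the rows of $A_n$. The case of a single loop was computed in \cite[Section 7]{LY25}, and odd unicyclic graphs also govern the small mod $2$ cocycles of hypertrees \cite{Mes26}. As in \cite{Jun26}, bounds on higher moments allow us to discard unlikely events. Counting extensions to recover a distribution from moments is in the spirit of \cite{SW22}.

For large primes we use the observation, central in \cite{NW22}, that a nonzero minor has few prime divisors. The main new ingredient is Proposition \ref{prop:levels}. It states that for fixed $k$, simultaneously for all primes $p\ge n$, most coordinates of any nonconstant kernel vector modulo $p$ lie in level sets of bounded size.

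The paper is organized as follows. Section \ref{Sec2} collects estimates for the determinantal measure and describes the sparse kernel vectors. In Section \ref{Sec3} we count kernel vectors with values in a fixed group, and in Section \ref{Sec4} we deduce Theorem \ref{thm:local}. Section \ref{Sec5} concerns kernel vectors modulo arbitrary primes. Theorem \ref{thm:global} is proved in Section \ref{Sec6}.

\section{Determinantal estimates and sparse kernel vectors}\label{Sec2}

By passing to subsequences, we assume from now on that \emph{either $k$ is fixed or $k\to\infty$}. In the first case constants may depend on $k$. We write $A=A_n$ and $X=X_n$, and ``w.h.p.'' means with probability $1-o(1)$.

We call $x\in[n]^k$ a \emph{row} and $x_1,\ldots,x_k$ its \emph{indices}, which are always counted with multiplicity. For an abelian group $G$ and $q\in G^n$, put $q(x)=q_{x_1}+\cdots+q_{x_k}$. We say that $q$ \emph{annihilates} $x$ if $q(x)=0$, and we identify $\Hom(\cok(A),G)$ with $\{q\in G^n:Aq=0\}$. The empirical distribution of the coordinates of $q$ is denoted by $\nu_q$. We write $\uP$ and $\uE$ for probability and expectation with respect to a uniformly random row $x$.

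For $f:[n]^k\to[0,\infty)$, let $\Sigma_f=\uE[f(x)b(x)b(x)^T]$. If $f$ is the indicator of a set $J$, we write $\Sigma_J$. For $f=1$ we obtain
$$
\Sigma=\frac kn\Big(I+\frac{k-1}{n}\one\one^T\Big),\qquad \det\Sigma=k(k/n)^n,\qquad \det(B_n^TB_n)=k^{n+1}n^{(k-1)n}.
$$
By the Cauchy--Binet formula,
$$
\Phi(f):=\bE\prod_{x\in X}f(x)=\frac{\det\Sigma_f}{\det\Sigma}.
$$

\begin{lem}\label{lem:label}
Label the elements of $[n]$ with at most $t$ labels, and suppose that $f(x)$ depends only on the multiset of labels of the indices of $x$. Let $m_i=\uE[f\mid x_1=i]$ and $m_{ij}=\uE[f\mid x_1=i,x_2=j]$. Then $\Phi(f)\le k^{t-1}\prod_im_i$. If all $m_i$ are positive, then $P=(m_{ij}/(nm_i))_{i,j}$ is a stochastic matrix of rank at most $t$, and
$$
\Phi(f)=\frac1k\det(I+(k-1)P)\prod_{i=1}^nm_i.
$$
\end{lem}

\begin{proof}
We have $\Sigma_f(i,j)=\frac kn(\delta_{ij}m_i+\frac{k-1}nm_{ij})$. If $m_i=0$, the $i$-th row of this matrix vanishes. Otherwise the identity follows. The inequality holds because $P$ has at most $t$ nonzero eigenvalues, each of modulus at most $1$.
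\end{proof}

A direct computation gives
$$
\omega(x):=b(x)^T\Sigma^{-1}b(x)=n+1-k+\frac{2n}k\#\{i<j:x_i=x_j\}.
$$
Hence $\omega\le kn$ and $\uE\omega=n$. The events $\{x_i=x_j\}$ are pairwise independent, so $\uE\omega^2\le n^2+2n\le3n^2$.

\begin{lem}\label{lem:cond}
Let $Y$ be a set of $n-z$ rows with $\bP(Y\subset X)>0$. Then $\bE\big[\prod_{x\in X\setminus Y}f(x)\mid Y\subset X\big]$ is at most
\begin{enumerate}
\item $\theta^{-|Y|}\Phi(f)$, if $f\ge\theta>0$;
\item $\rho^z$, if $\Sigma_f\preceq\rho\Sigma$ as quadratic forms;
\item $(kn\,\uE f/z)^z$, where this is read as $1$ if $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the orthogonal complement of $b(Y)$. Projecting the other rows to $W$ and applying the Cauchy--Binet formula, we see that the expectation equals $\det(\Sigma_f|_W)/\det(\Sigma|_W)$. By the min-max principle, this is at most the product of the $z$ largest eigenvalues of $\Sigma^{-1}\Sigma_f$. The eigenvalues are nonnegative and have product $\Phi(f)$. They are at least $\theta$ in (1) and at most $\rho$ in (2). Their sum is $\uE[f\omega]\le kn\,\uE f$, which gives (3).
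\end{proof}

We often use Lemma \ref{lem:cond} with $Y$ a uniformly random $(n-z)$-element subset of $X$. Given $Y$, the set $X$ then has its conditional law given $Y\subset X$. The probability that \emph{some} $(n-z)$-element subset of $X$ has a given property is at most $\binom nz$ times the probability that $Y$ has it.

\begin{lem}\label{lem:subsets}
Let $\cE$ be a property of sets of $s$ rows, and let $P_s(\cE)$ be its probability for $s$ independent uniform rows. The expected number of $s$-element subsets of $X$ with property $\cE$ is at most
$$
\min\big\{(ekn/s)^sP_s(\cE),\ (5n/s)^sP_s(\cE)^{1/2}\big\}.
$$
\end{lem}

\begin{proof}
The set $X$ is a determinantal process with kernel $n^{-k}b(x)^T\Sigma^{-1}b(y)$ (see \cite{Lyo03}). Hadamard's inequality gives $\bP(Z\subset X)\le\prod_{x\in Z}n^{-k}\omega(x)$. Now use $s!\ge(s/e)^s$, together with either $\omega\le kn$ or the Cauchy--Schwarz inequality and $\uE\omega^2\le3n^2$.
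\end{proof}

A nonempty set $U\subset[n]$ is a \emph{stopping set} if no row of $X$ has exactly one index in $U$. Since $\det A\ne0$, every set $U$ meets at least $|U|$ rows of $X$. We call $U$ \emph{paired} if it meets exactly $|U|$ rows of $X$ and each of them has exactly two indices in $U$. These rows then form a multigraph on $U$ whose incidence matrix (with entry $2$ for a loop) is square and nonsingular. Therefore each component has exactly one cycle, this cycle is odd (possibly a loop), and the incidence matrix of the component has determinant $\pm2$. A nonempty connected paired set is called a \emph{block}.

\begin{lem}\label{lem:stop}
\begin{enumerate}
\item Suppose that $k\to\infty$, and let $C>0$. W.h.p., no set of size at most $Cn/k$ is a stopping set or meets every row of $X$.
\item Suppose that $k$ is fixed. There is $\gamma_0>0$ with the following property. The union $U_n$ of all stopping sets of size at most $\gamma_0n$ has tight cardinality. Moreover, w.h.p., $U_n$ is paired, $|U_n|\le\sqrt n$, and no set of size at most $\gamma_0n$ meets every row of $X$.
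\end{enumerate}
\end{lem}

\begin{proof}
Let $|U|=\ell=\gamma n$. For the indicator of the rows that do not have exactly one index in $U$, we have $m_i\le(k-1)\gamma$ on $U$ and $m_i=1-(k-1)\gamma(1-\gamma)^{k-2}$ off $U$. For the indicator of the rows meeting $U$, we have $m_i=1-(1-\gamma)^{k-1}$ off $U$. By Lemma \ref{lem:label}, the expected numbers of stopping sets of size $\ell$, and of sets of size $\ell$ meeting every row, are respectively at most
$$
k\Big((k-1)e^{1-(k-1)(1-\gamma)^{k-1}}\Big)^\ell\quad\text{and}\quad k\binom n\ell e^{-(1-\gamma)^kn}.
$$
In (1) we may assume $k\le Cn$. Then $(1-\gamma)^k\ge e^{-2C}$ for large $n$, and $\binom n\ell=e^{o(n)}$. So both bounds have sum $o(1)$ over $1\le\ell\le Cn/k$.

For (2), choose $\gamma_0$ so that $(1-\gamma_0)^k\ge0.9$ and $\binom n\ell\le e^{n/2}$ for $\ell\le\gamma_0n$. The second bound is then exponentially small. The first is at most $k(0.9)^\ell$, because $ye^{1-0.9y}\le0.9$ for $y\ge2$. A union of stopping sets is a stopping set. Hence, if $2\ell_0\le\gamma_0n$ and no stopping set has size in $(\ell_0,\gamma_0n]$, then $|U_n|\le\ell_0$. This proves tightness.

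Finally, a stopping set $U$ of size $\ell$ which is not paired meets either $\ell$ rows with at least $2\ell+1$ indices in $U$ in total, or $\ell+1$ rows with at least $2\ell+2$ such indices. For fixed $\ell$, Lemma \ref{lem:subsets} shows that the expected number of these configurations is $O(1/n)$.
\end{proof}

For fixed $k$, let $\Omega$ be the high probability event in Lemma \ref{lem:stop}(2). On $\Omega$, the blocks of size at most $\gamma_0n$ are exactly the components of $U_n$. List them in a uniformly random order as $S_1,\ldots,S_{N_n}$. We obtain a surjection
\begin{equation}\label{eq:psi}
\psi:\cok(A)\to\Z/k\Z\oplus(\Z/2\Z)^{N_n},\qquad e_i\mapsto(1,\one_{S_1}(i),\ldots,\one_{S_{N_n}}(i)).
\end{equation}

\begin{lem}\label{lem:sparse}
Let $G$ be any abelian group and $q\in\Hom(\cok(A),G)$.
\begin{enumerate}
\item On the event in Lemma \ref{lem:stop}(1), if $\max\nu_q\ge1-C/k$, then $q$ is a constant vector.
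\item If $k$ is fixed, $\Omega$ holds and $\max\nu_q\ge1-\gamma_0$, then $q$ factors through $\psi$. In particular, $q$ is constant if $|G|$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ be the most frequent value of $q$ and let $U=\{i:q_i\neq a\}$. Some row of $X$ avoids $U$, so $ka=0$. Thus $q-a\one$ is a kernel vector with support $U$, and $U$ is empty or a stopping set. This proves (1). In (2) we get $U\subset U_n$, and $q-a\one$ takes opposite values at the two ends of every edge of $U_n$. Each block contains an odd cycle, so on each block $q-a\one$ is constant and killed by $2$.
\end{proof}

\section{Computing the moments: kernel vectors with values in a fixed group}\label{Sec3}

Fix a finite abelian group $H$ and $h_0\in H$. Implied constants may depend on $H$. For a probability measure $\nu$ on $H$, put $\mu(a)=\nu^{*(k-1)}(h_0-a)$ and $\hat\nu(\chi)=\sum_a\nu(a)\chi(a)$. Let $\un_C$ be the uniform measure on a coset $C$ of a subgroup of $H$. We call $q\in H^n$ \emph{balanced on $C$} if $\|\nu_q-\un_C\|_1\le n^{-2/5}$.

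We write $D_\KL(\nu\|\mu)=\sum_a\nu(a)\log(\nu(a)/\mu(a))$. Recall that this does not increase when points are merged, and that $2D_\KL(\nu\|\mu)\ge\|\nu-\mu\|_1^2$ by Pinsker's inequality.

\begin{lem}\label{lem:KL}
Let $C$ be a coset minimizing $\Delta=\|\nu-\un_C\|_1$, and let $\gamma=\nu(H\setminus C)$. There is $c>0$, depending only on $H$, such that for all $k\geq3$,
$$
D_\KL(\nu\|\mu)\ge c\big(\min(k\gamma,1)+\Delta^2\big).
$$
\end{lem}

\begin{proof}
Write $D=D_\KL(\nu\|\mu)$. Since $|\hat\mu|=|\hat\nu|^{k-1}\le|\hat\nu|^2$, we have
\begin{equation}\label{eq:pinsker}
\sqrt{2D}\ge\max_\chi\big(|\hat\nu(\chi)|-|\hat\nu(\chi)|^2\big).
\end{equation}
The right-hand side is continuous in $\nu$, does not involve $k$, and vanishes only at the measures $\un_C$. By compactness we may therefore assume $\gamma\le\Delta\le1/20$. Write $C=a_0+H'$.

Suppose that $\gamma>0$, and let $j=\min(k-1,\lfloor1/(10\gamma)\rfloor)\ge2$. A sum of $j$ independent samples from $\nu$ lies in $ja_0+H'$ with probability at least $(1-\gamma)^j\geq0.9$. It lies outside this coset with probability at least $j\gamma(1-\gamma)^{j-1}\ge0.9j\gamma$. So every coset of $H'$ has mass at most $1-0.9j\gamma$ under $\nu^{*j}$, and hence under $\mu$. Thus $\gamma':=\mu(H\setminus C)\ge0.9j\gamma\ge1.8\gamma$, and
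$$
D\ge\gamma\log\frac\gamma{\gamma'}+(1-\gamma)\log\frac{1-\gamma}{1-\gamma'}\ge\gamma\log\frac\gamma{\gamma'}+\gamma'-\gamma\ge\frac{\gamma'}{10}.
$$
It follows that $\min(k\gamma,1)=O(D)$, which is also true when $\gamma=0$.

If $\chi$ is nontrivial on $H'$, then $|\hat\nu(\chi)|\le\Delta\le1/2$, so $|\hat\nu(\chi)|^2\le8D$ by \eqref{eq:pinsker}. If $\chi$ is trivial on $H'$, then $|\hat\nu(\chi)-\hat\un_C(\chi)|\le2\gamma$. Fourier inversion gives $\Delta^2=O(D+\gamma^2)=O(D)$.
\end{proof}

\begin{lem}\label{lem:main}
We have $\bP(Aq=h_0\one)=(1+o(1))|H|^{-n}$, uniformly over $q\in H^n$ satisfying one of the following:
\begin{enumerate}
\item $\|\nu_q-\un_H\|_1\le2n^{-2/5}$;
\item $k>n^2$ and the differences $q_i-q_j$ generate $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu=\nu_q$ and $\delta=\max_{\chi\ne1}|\hat\nu(\chi)|$. We have $\delta\le2n^{-2/5}$ in (1), and $\delta\le1-c/n$ in (2) for some $c=c(H)>0$. In both cases $k\delta^{k-2}+n\delta^k\to0$.

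Apply Lemma \ref{lem:label} to the indicator of $q(x)=h_0$. Then $m_i=\mu(q_i)$ and $m_{ij}=\nu^{*(k-2)}(h_0-q_i-q_j)$. All entries of $P$ are $n^{-1}(1+O(\delta^{k-2}))$, so its eigenvalues on the quotient by the constant vectors are $O(\delta^{k-2})$. At most $|H|$ of them are nonzero, and therefore $k^{-1}\det(I+(k-1)P)=1+O(k\delta^{k-2})$.

Write $\mu(a)=|H|^{-1}(1+\varepsilon(a))$. By Fourier inversion, $\varepsilon(a)=O(\delta^{k-1})$ and
$$
\sum_a\nu(a)\varepsilon(a)=\sum_{\chi\ne1}\hat\nu(\chi)^k\overline{\chi(h_0)}=O(\delta^k).
$$
Hence $\prod_im_i=|H|^{-n}\exp(O(n\delta^k+n\delta^{2k-2}))=(1+o(1))|H|^{-n}$.
\end{proof}

\begin{prop}\label{prop:count}
\begin{enumerate}
\item If $k\to\infty$, the expected number of $q\in H^n$ with $Aq=h_0\one$ whose differences generate $H$ tends to $1$.
\item If $k$ is fixed, then $\bE\,\#\Hom(\cok(A),H)=O(1)$, and w.h.p.\ every $q\in\Hom(\cok(A),H)$ is balanced on some coset.
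\end{enumerate}
\end{prop}

\begin{proof}
All but $o(|H|^n)$ vectors in $H^n$ are balanced on $H$. So Lemma \ref{lem:main} proves (1) for $k>n^2$, and we assume $k\le n^2$. By Lemma \ref{lem:label}, the expected number of solutions of $Aq=h_0\one$ with $\nu_q=\nu$ is at most
$$
k^{|H|}\alpha(\nu)e^{-nD_\KL(\nu\|\mu)},\qquad \alpha(\nu)=\frac{n!}{\prod_a(n\nu(a))!}\prod_a\nu(a)^{n\nu(a)}\le1.
$$
By Lemma \ref{lem:KL}, the vectors that are not balanced on any coset contribute at most $k^{|H|}(n+1)^{|H|}e^{-cn^{1/5}}=o(1)$.

Now consider vectors balanced on $C$ with exactly $\ell$ coordinates outside $C$. Stirling's formula gives $\alpha(\nu)=O(n^{-(|C|-1)/2})$. There are at most $(\ell+1)^{|H|}$ possibilities for the restriction of $\nu$ to $H\setminus C$. For each of them, the sum of $e^{-cn\Delta^2}$ over the remaining $|C|-1$ free coordinates is $O(n^{(|C|-1)/2})$. So these vectors contribute
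$$
O\big(k^{|H|}(\ell+1)^{|H|}e^{-c\min(k\ell,n)}\big).
$$
For fixed $k$ the sum over $0\le\ell\le n$ is bounded, which proves (2). If $k\to\infty$, the sum over $1\le\ell\le n$ tends to $0$. If the differences of $q$ generate $H$ and $C\ne H$, then $\ell\ge1$. Thus only the vectors balanced on $H$ remain, and they contribute $1+o(1)$ by Lemma \ref{lem:main}.
\end{proof}

\section{Convergence at a finite set of primes}\label{Sec4}

In this section all groups are finite abelian $\cP$-groups, and we regard $\Gamma_n=\cok(A_n)_\cP$ as a quotient of $\cok(A_n)$. For fixed $k$, the moments of $\nu_{k,2}$ grow too fast for the usual moment theorem. We therefore condition on $N_n$ and count lifts of $\psi$. Given surjections $\psi:\Gamma_n\to D$ and $\pi:G\to D$, put
$$
L(\pi)=\{q\in\Sur(\Gamma_n,G):\pi\circ q=\psi\}.
$$

\begin{prop}\label{prop:lifts}
\begin{enumerate}
\item Suppose that $k\to\infty$. Let $D_n=(\Z/k\Z)_\cP$, and let $\psi$ send every $e_i$ to $1$. Then $\bE\,\#L(\pi_n)\to1$ for every sequence of surjections $\pi_n:G_n\to D_n$ whose kernels have bounded order.
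\item Suppose that $k$ is fixed and that $\cP$ contains the primes dividing $2k$. Fix $j\ge0$, let $\Omega_j=\Omega\cap\{N_n=j\}$ and $D=\Z/k\Z\oplus(\Z/2\Z)^j$, and let $\psi$ be as in \eqref{eq:psi}. Then $\bP(\Omega_j)\to e^{-\lambda_k}\lambda_k^j/j!$, and $\bE[\#L(\pi)\mid\Omega_j]\to1$ for every surjection $\pi:G\to D$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $H=\ker\pi_n$ and choose $g\in\pi_n^{-1}(1)$. The lifts of $\psi$ are the vectors $q=g\one+q'$ with $q'\in H^n$ and $Aq'=-kg\one$, where $kg\in H$. Let $H'\subset H$ be generated by the differences of $q$. The relation given by any row shows that $kq_1\in H'$. Hence the image of $q$ has order $|D_n||H'|$, and $q$ is surjective exactly when $H'=H$. There are finitely many possibilities for $(H,kg)$ up to isomorphism, so Proposition \ref{prop:count}(1) applies.

(2) Let $H=\ker\pi$ and $C=\pi^{-1}(1,0,\ldots,0)$. We first claim that, on $\Omega_j$ and outside an event of probability $o(1)$, a lift $q$ of $\psi$ is surjective if and only if it is balanced on $C$. If $q$ is balanced on $C$, then its image contains $H$, so it is surjective. Conversely, let $q$ be surjective. By Proposition \ref{prop:count}(2), we may assume that $q$ is balanced on a coset $C'$ of a subgroup $H'$. Since $q_i\in C$ for $i\notin U_n$, we have $C'\subset C$. By Lemma \ref{lem:sparse}(2), $q$ modulo $H'$ factors through $\psi$. Thus $|G/H'|\le|D|$, and $C'=C$.

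Fix $\ell_0\geq1$, and let $N'$ be the number of blocks of size at most $\ell_0$. For $t\ge j$, let $F_t$ be the number of tuples $(S_1,\ldots,S_t,q)$ with the following properties. The $S_i$ are disjoint blocks of size at most $\ell_0$ whose union is paired. The vector $q\in G^n$ is balanced on $C$ and satisfies $Aq=0$ and
\begin{equation}\label{eq:cosets}
\pi(q_i)=(1,\one_{S_1}(i),\ldots,\one_{S_j}(i))\qquad(i\in[n]).
\end{equation}

To compute $\bE F_t$, fix the sets $S_i$, with union $U$ of size $\ell$, and fix a connected graph with a unique, odd, cycle on each $S_i$. If the rows meeting $U$ form this graph, then $A$ is block triangular, and the diagonal block on $U$ has determinant $\pm2^t$. An edge is realized by $k(k-1)(n-\ell)^{k-2}$ rows, and a loop by half as many. So if the graph has $a$ loops, the event has probability
$$
4^t2^{-a}\big(k(k-1)(n-\ell)^{k-2}\big)^\ell\,\frac{\det(B_{n-\ell}^TB_{n-\ell})}{\det(B_n^TB_n)}\sim4^t2^{-a}\Big(\frac yn\Big)^\ell,\qquad y=(k-1)e^{-(k-1)}.
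$$
Given this event, the rows avoiding $U$ form a copy of $A_{n-\ell}$. Independently of them, the other $k-2$ indices of each row meeting $U$ are independent and uniform on $[n]\setminus U$.

Of the $|H|^n$ vectors satisfying \eqref{eq:cosets}, all but $o(|H|^n)$ are balanced on $C$. Let $q$ be one of these. Subtracting an element of $C$ and applying Lemma \ref{lem:main}, we see that $q$ annihilates the copy of $A_{n-\ell}$ with probability $(1+o(1))|H|^{-(n-\ell)}$. For each of the other $\ell$ rows, $q(x)$ lies in $H$ and is asymptotically uniform there, since $k-2\ge1$. So the conditional expected number of vectors $q$ is $1+o(1)$.

Let $T(y)=\sum_{\ell\ge1}\ell^{\ell-1}y^\ell/\ell!$ be the exponential generating function of rooted trees. At the value of $y$ above, $T(y)=T_k$. Connected unicyclic graphs with cycle length $i\ge3$ have generating function $T(y)^i/(2i)$. The same holds for $i=1$ when a loop has weight $1/2$. Therefore $\bE F_t\to(\lambda')^t$, where $\lambda'$ is the sum of the terms of degree at most $\ell_0$ in $y$ of
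$$
4\sum_{i\text{ odd}}\frac{T(y)^i}{2i}=\log\frac{1+T(y)}{1-T(y)}=\lambda_k.
$$

The indicator of a block is an element of $\Hom(\cok(A),\Z/2\Z)$. Hence $F_t$ and $F_j(N')^{t-j}$ are at most $\#\Hom(\cok(A),G\oplus(\Z/2\Z)^t)$. This variable has bounded second moment, by Proposition \ref{prop:count}(2) applied to the square of the group. So an event of probability $\ep$ contributes $O(\sqrt\ep)$ to their expectations, uniformly in $\ell_0$.

On $\Omega$ we have $F_t=F_j\cdot(N'-j)(N'-j-1)\cdots(N'-t+1)$. Thus, under the law biased by $F_j$, the factorial moments of $N'-j$ converge to those of a Poisson variable with mean $\lambda'$. It follows that
$$
\bE[F_j\one_{\{N'=j\}}]\to(\lambda')^je^{-\lambda'}.
$$
Outside an event of probability $\bP(|U_n|>\ell_0)+o(1)$, the first claim shows that $F_j\one_{\{N'=j\}}$ is the sum of $\one_{\Omega_j}\#L(\pi)$ over the $j!$ orderings of the blocks. Letting $\ell_0\to\infty$, we get $\bE[\one_{\Omega_j}\#L(\pi)]\to e^{-\lambda_k}\lambda_k^j/j!$. When $\pi$ is the identity, $\#L(\pi)=1$, so this is also the limit of $\bP(\Omega_j)$.
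\end{proof}

We use Wood's theorem \cite[Theorem 3.1 and Lemma 3.2]{Woo19} in the following form. If $\Lambda_n$ are random finite abelian $\cP$-groups and $\bE\,\#\Sur(\Lambda_n,K)\to1$ for every finite abelian $\cP$-group $K$, then the distribution of $\Lambda_n$ converges to $\nu_{\CL,\cP}$.

\begin{lem}\label{lem:invert}
Let $\Gamma_n$ be random groups with surjections $\psi:\Gamma_n\to D_n$ onto deterministic groups $D_n$. Suppose that $\bE\,\#L(\pi_n)\to1$ for every sequence of surjections $\pi_n:G_n\to D_n$ whose kernels have bounded order. Then
$$
\sum_G\big|\bP(\Gamma_n\cong G)-\nu_{\CL,\cP}(G)\,\#\Sur(G,D_n)\big|\to0.
$$
\end{lem}

\begin{proof}
Fix such a sequence $\pi_n$ and a group $K$. A pair consisting of $q\in L(\pi_n)$ and $\chi\in\Sur(\ker q,K)$ determines, by pushout, a class of extensions $0\to K\to E\xrightarrow{\varphi}G_n\to0$. Fix one representative of each class. The pairs with class $E$ arise from the elements of $L(\pi_n\circ\varphi)$, each pair from exactly $|\Hom(G_n,K)|$ of them. Since $|\Ext(G_n,K)|=|\Hom(G_n,K)|$, we obtain
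$$
\bE\sum_{q\in L(\pi_n)}\#\Sur(\ker q,K)=\frac1{|\Ext(G_n,K)|}\sum_E\bE\,\#L(\pi_n\circ\varphi)\to1.
$$
Apply Wood's theorem to the normalization of the measure $\bE\sum_{q\in L(\pi_n)}\delta_{\ker q}$. It shows that the expected number of isomorphisms in $L(\pi_n)$ tends to $\nu_{\CL,\cP}(0)$. Every isomorphism $\Gamma_n\to G$ belongs to $L(\pi)$ for exactly one $\pi\in\Sur(G,D_n)$. Hence
$$
|\Aut(G)|\,\bP(\Gamma_n\cong G)=(\nu_{\CL,\cP}(0)+o(1))\,\#\Sur(G,D_n),
$$
uniformly over $G$ with $|G|/|D_n|$ bounded.

For any $H$, $G$ and $D$, the group $\Aut(G)$ acts on the exact sequences $0\to H\to G\to D\to0$ with stabilizers $\Hom(D,H)$. The orbits, as $G$ varies, correspond to the elements of $\Ext(D,H)$. Therefore
\begin{equation}\label{eq:mass}
\sum_{|G|=h|D|}\nu_{\CL,\cP}(G)\,\#\Sur(G,D)=\sum_{|H|=h}\nu_{\CL,\cP}(H)\qquad(h\ge1).
\end{equation}
So $\nu_{\CL,\cP}(G)\#\Sur(G,D)$ is a probability distribution under which the law of $|G|/|D|$ does not depend on $D$. The lemma follows.
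\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $k\to\infty$, combine Proposition \ref{prop:lifts}(1) and Lemma \ref{lem:invert}, and use $\lambda_k\to0$. If $k$ is fixed, we may enlarge $\cP$ so that it contains the primes dividing $2k$. Apply Proposition \ref{prop:lifts}(2) and Lemma \ref{lem:invert} conditionally on $\Omega_j$, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Sufficiency follows from \eqref{eq:law} and $\lambda_k\to0$. For necessity, consider the trivial group. The ratio $\nu_{k,p}(0)/\nu_{\CL,p}(0)$ equals $0$ if $p\mid k$, equals $e^{-\lambda_k}<1$ if $p=2\nmid k$, and equals $1$ otherwise.
\end{proof}

\section{Kernel vectors modulo arbitrary primes}\label{Sec5}

Put $\tau_p=1/p+1/(nk^{1/4})$. The goal of this section is the following.

\begin{prop}\label{prop:anti}
For every $\alpha>0$ there are a constant $K$ and a rule assigning to each $q\in\bF_p^n$ a set of rows $J(q)$, such that w.h.p.\ the following holds. For every odd prime $p$ and every nonconstant $q\in\bF_p^n$ with $Aq=0$,
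$$
\Sigma_{J(q)}\preceq K\tau_p\Sigma\quad\text{and}\quad|X\setminus J(q)|\le\alpha n.
$$
If $k\to\infty$, then moreover $X\subset J(q)$.
\end{prop}

Consider at most $n$ integer vectors of $\ell^1$-norm at most $k$. We call a prime $p$ \emph{exceptional} for them if their rank modulo $p$ is smaller than their rank over $\bQ$. All exceptional primes divide one nonzero minor, so \emph{their product is at most $k^n$}. In particular, there are fewer than $W:=1+n\log_2k$ of them.

Let $S_1,\ldots,S_r$ now denote disjoint nonempty subsets of $[n]$, called \emph{classes}. Let $S$ be their union, and put $s=|S|$ and $d=n-s+r$. Let $\bar b(x)\in\Z^d$ be obtained from $b(x)$ by adding up the coordinates within each class. A vector is \emph{class-constant} if it is constant on each class.

\begin{lem}\label{lem:merge}
Suppose that $Aq=0$ for a nonzero class-constant $q\in\bF_p^n$. Let $Z_1\subset X$ be such that the vectors $\bar b(x)$, $x\in Z_1$, are independent modulo $p$. Then there is a set $Z_1\subset R\subset X$ with $|R|\le d$ such that, whenever $R\subset Y\subset X$:
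\begin{enumerate}
\item $p$ is exceptional for $\bar b(Y)$;
\item every class-constant vector in $\bF_p^n$ that annihilates $Y$ also annihilates $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The vectors $\bar b(X)$ have rank $d$ over $\bQ$ and rank at most $d-1$ modulo $p$. Extend $Z_1$ to a basis of their span modulo $p$, and add one row that increases the rank over $\bQ$.
\end{proof}

\subsection{The case of fixed $k$}

The next lemma shows that a measure cannot reproduce itself under convolution on a small part of $\bF_p$, unless it is close to a point mass.

\begin{lem}\label{lem:growth}
For every $\beta_0>0$ there is $c_1=c_1(\beta_0,\gamma_0)\in(0,1)$ with the following property. Let $\nu$ be a probability measure on $\bF_p$ with $\max\nu\le1-\gamma_0$. Let $B\subset\bF_p$ satisfy $|B|\le p/20$ and $\nu(B)\ge\beta_0$. Then
$$
\sum_{a\in B}\big(\nu(a)-(\nu|_B)^{*(k-1)}(-a)\big)_+\ge c_1.
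$$
\end{lem}

\begin{proof}
Let $\kappa$ be the sum and $\beta=\nu(B)$. We show that $\kappa$ cannot be arbitrarily small. We have $\kappa\ge\beta-\beta^{k-1}\ge\beta_0(1-\beta)$. So, with $\mu(a)=\nu^{*(k-1)}(-a)$,
$$
\delta:=\|\nu-\mu\|_1\le2(\kappa+1-\beta)\le2\kappa(1+1/\beta_0).
$$
Suppose that $\kappa$ is so small that $\beta\ge1/2$ and $\delta<\min(1/40,\gamma_0/4)$.

Since $|\hat\nu|\le|\hat\nu|^2+\delta$, every Fourier coefficient has modulus at most $2\delta$ or at least $1-2\delta$. If $y,y'$ are independent samples from $\nu$, then $1-|\hat\nu(\xi)|^2=\frac12\bE|1-e^{2\pi i\xi(y-y')/p}|^2$. Hence
\begin{equation}\label{eq:subadd}
\xi\mapsto\sqrt{1-|\hat\nu(\xi)|^2}\quad\text{is subadditive}.
\end{equation}
It follows that the $\xi$ with $|\hat\nu(\xi)|\ge1-2\delta$ form a subgroup of $\bF_p$. If this subgroup were $\bF_p$, we would have $\max\nu\ge\sum_a\nu(a)^2\ge1-4\delta>1-\gamma_0$. So $|\hat\nu(\xi)|\le2\delta$ for all $\xi\ne0$.

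Let $t$ be the least integer such that a set $B'$ of $t$ heaviest atoms has $\nu(B')\ge1/2$. Then $t\le p/20$. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ is the restriction to the $t-1$ heaviest atoms. The mass of $\nu_1$ is less than $1/2$, and $\|\nu_2\|_2^2\le\max\nu_2\le1/t$. For any set $B''$ of size $t$, Parseval's identity gives $(\nu*\nu_2)(B'')\le t/p+2\delta$. Since $\nu*\nu\le\nu_1*\nu_1+2\nu*\nu_2$, we get $(\nu*\nu)(B'')\le1/4+1/10+4\delta$. But $\mu(B')$ is an average of such quantities, so $1/2\le\nu(B')\le7/20+5\delta$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:levels}
Let $k$ be fixed and $\beta_0>0$. There is $K_0$ such that w.h.p.\ the following holds. For every odd prime $p$ and every nonconstant $q\in\bF_p^n$ with $Aq=0$, the level sets of $q$ of size greater than $K_0\max(1,n/p)$ together contain fewer than $\beta_0n$ elements.
\end{prop}

\begin{proof}
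Let $c_1$ be as in Lemma \ref{lem:growth} and put $\eta=c_1^2/10$. Let $\ep\le1/20$ be a small constant, chosen at the end, and put $K_0=2^{\lceil2/\ep\rceil}$. Suppose that $(p,q)$ violates the conclusion. By Lemma \ref{lem:sparse}(2), we may assume that $\nu=\nu_q$ satisfies $\max\nu\le1-\gamma_0$.

The sum of $\tau\cdot\#\{a:\nu(a)>\tau\}$ over $\tau=2^i\max(1/n,1/p)$, $0\le i\le\lceil2/\ep\rceil$, is at most $2$. Choose such a $\tau$ for which the summand is at most $\ep$. Take as classes $S_1,\ldots,S_r$ the level sets of size greater than $\tau n$, and let $a_1,\ldots,a_r$ be the values of $q$ on them. Then
$$
1\le r\le\ep\min(n,p),\qquad s\ge\beta_0n,
$$
and all other level sets have size at most $\ep n/r$.

\smallskip\noindent\emph{Step 1: consequences of the violation.}
Call a row \emph{inner} if all its indices lie in $S$, and \emph{outer} otherwise. For an inner row we regard $\bar b(x)$ as an element of $\Z^r$. Let $V$ be a subgroup of $\Z^r$. An inner row is \emph{$V$-good} if $\bar b(x)\in V$. An outer row is \emph{$V$-good} unless it has exactly one index outside $S$ and replacing this index by some element of $S$ produces a $V$-good inner row. Put
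$$
\mu_V(l)=\uP(x\text{ is inner and $V$-good}\mid x_1\in S_l)\qquad(1\le l\le r).
$$
We call $V$ \emph{admissible} if it contains no $e_l-e_{l'}$ with $l\ne l'$, and $\sum_l(|S_l|/n-\mu_V(l))_+\ge c_1$. These notions depend only on the classes and on $V$.

Let $Z_1$ be a set of inner rows of $X$ whose images under $\bar b$ form a basis, modulo $p$, of the span of the images of all inner rows of $X$. If they also span these images over $\bQ$, put $Z_0=Z_1$ and $V=\bQ\bar b(Z_0)\cap\Z^r$. In this case $\Z\bar b(Z_0)$ has index prime to $p$ in $V$. Otherwise, obtain $Z_0$ from $Z_1$ by adding an inner row of $X$ that increases the rank over $\bQ$, and put $V=\Z\bar b(Z_0)+p\Z^r$. In this case $p$ is exceptional for $\bar b(Z_0)$.

In both cases $j:=|Z_0|\le r$, and $V$ belongs to a list of at most $W$ subgroups determined by $Z_0$ and the classes. Moreover, $V$ contains the images of all inner rows of $X$ and is killed by the map $e_l\mapsto a_l$. So $V$ is admissible by Lemma \ref{lem:growth}. All rows of $X$ are $V$-good, since an outer row that is not $V$-good would force $q_i=a_l$ for some $i\notin S$.

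Since $\det A\ne0$, the number of inner rows of $X$ is $s-u$ for some $u\ge0$. The number of outer rows is then $n-s+u=d-r+u$. The set $R$ from Lemma \ref{lem:merge} contains at most $d-|Z_1|\le d-j+1$ outer rows. We can therefore delete from $X$
$$
z:=\max(0,u-r+j-1)
$$
outer rows that are not in $R$. The remaining set $Y$ has the following properties.
\begin{enumerate}
\item[(i)] $Y$ has exactly $s-u$ inner rows. It contains a set $Z_0$ of $j$ inner rows whose list includes an admissible $V$ for which all rows of $Y$ are $V$-good.
\item[(ii)] For some prime $p$ that is exceptional for $\bar b(Y)$, there is a class-constant vector in $\bF_p^n$ that annihilates $Y$ and whose level sets meeting $[n]\setminus S$ have size at most $\ep n/r$. Every such vector annihilates $X\setminus Y$, and $X\setminus Y$ consists of outer rows.
\end{enumerate}
Now fix the classes and the numbers $j$ and $u$, and let $Y$ be a uniformly random $(n-z)$-element subset of $X$.

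\smallskip\noindent\emph{Step 2: the probability of \textup{(ii)} given $Y$.}
For each exceptional prime, fix one vector $q'$ as in (ii), if there is one, depending only on $Y$ and the classes. A uniform row is outer and annihilated by $q'$ with probability at most $k\ep/r$. To see this, choose the position of an index outside $S$ and condition on the other indices. By Lemma \ref{lem:cond}(3),
\begin{equation}\label{eq:step2}
\bP(\text{(ii)}\mid Y)\le W\Big(\frac{k^2\ep n}{rz}\Big)^z.
\end{equation}

\smallskip\noindent\emph{Step 3: the probability of \textup{(i)}.}
Let $V$ be admissible and put $\theta=\eta/r$. Define $f_V$ to be $1$ on $V$-good inner rows, $\theta$ on $V$-good outer rows, and $\eta\theta$ on all other rows. Let $M=\sum_l\mu_V(l)$. Since $V$ contains no $e_l-e_{l'}$, a uniform row with $x_1\notin S$ fails to be $V$-good with probability exactly $M$. Thus, in the notation of Lemma \ref{lem:label},
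$$
m_i\le\mu_V(l)+\theta\quad(i\in S_l),\qquad m_i\le\theta(1-M+\eta)\quad(i\notin S).
$$
Consider the probability vectors
$$
\nu'=\frac{(|S_1|,\ldots,|S_r|,n-s)}{n},\qquad\mu'=\frac{(\mu_V(1)+\theta,\ldots,\mu_V(r)+\theta,1-M+\eta)}{1+2\eta},
$$
and put $\Pi=\prod_{l=1}^{r+1}\nu'(l)^{n\nu'(l)}$. Admissibility gives $\|\nu'-\mu'\|_1\ge2(c_1-\eta)$. By Lemma \ref{lem:label} with $r+1$ labels and Pinsker's inequality,
$$
\Phi(f_V)\le k^r\theta^{n-s}(1+2\eta)^ne^{-nD_\KL(\nu'\|\mu')}\Pi\le k^r\theta^{n-s}e^{-c_1^2n}\Pi.
$$
If (i) holds, then $\prod_{x\in X\setminus Z_0}f_V(x)\ge\theta^{n-s+u-z}(\eta\theta)^z$ for some $Z_0\subset X$ and some admissible $V$ on its list. We apply Markov's inequality and Lemma \ref{lem:cond}(1), conditioning on $Z_0\subset X$. Since $\sum_{|Z_0|=j}\bP(Z_0\subset X)=\binom nj$, we obtain
\begin{equation}\label{eq:step3}
\bP(\text{(i)})\le\binom njW(\eta\theta)^{-j}\theta^{-u}\eta^{-z}k^re^{-c_1^2n}\Pi\le\binom njW\Big(\frac r{\eta^2}\Big)^{z+r+1}k^re^{-c_1^2n}\Pi.
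\end{equation}
The second inequality uses $j\le r$ and $j+u\le z+r+1$.

\smallskip\noindent\emph{Step 4: summation.}
The sum of $\Pi$ over all ordered families of $r$ classes with prescribed sizes is a multinomial probability, so it is at most $1$. There are at most $\binom{n+r}r$ choices of sizes. The order of the classes is irrelevant, so we may divide by $r!$. Multiplying \eqref{eq:step2} and \eqref{eq:step3} by $\binom nz$, we find that the total probability for given $r,j,u$ is at most
$$
W^2e^{-c_1^2n}\cdot\left[\binom nz\Big(\frac{k^2\ep n}{\eta^2z}\Big)^z\right]\cdot\left[\binom nj\binom{n+r}r\frac{k^r}{r!}\Big(\frac r{\eta^2}\Big)^{r+1}\right].
$$
The first bracket is at most $(ek^2\ep n^2/(\eta^2z^2))^z\le e^{2kn\sqrt\ep/\eta}$. The second is at most $n\eta^{-2}\binom{n+r}r^2(ek/\eta^2)^r$, where $r\le\ep n$. If $\ep$ is small enough in terms of $k$ and $c_1$, the product of the brackets is at most $e^{c_1^2n/2}$ for large $n$. There are $O(n^3)$ triples $(r,j,u)$, so the proposition follows.
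\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anti} for fixed $k$]
Let $g=\lceil\alpha n\rceil$. By Lemma \ref{lem:subsets}, the probability that some set of size at most $\beta_0n$ meets $g$ rows of $X$ is at most $2^n(ek^2\beta_0/\alpha)^g$. Choose $\beta_0$ so that this tends to $0$, and let $K_0$ be given by Proposition \ref{prop:levels}.

Put $\tau=K_0\max(1/n,1/p)$. Let $J=J(q)$ consist of the rows annihilated by $q$ all of whose indices lie in level sets of size at most $\tau n$. Then w.h.p.\ $|X\setminus J(q)|\le\alpha n$ for all the vectors $q$ in question. Given any one index, a uniform row lies in $J$ with probability at most $\tau$. So for every real vector $v$,
$$
v^T\Sigma_Jv\le k\sum_{i=1}^k\uE[\one_Jv_{x_i}^2]\le k^2\tau\,\uE v_{x_1}^2\le k\tau\,v^T\Sigma v.
$$
Since $k$ is fixed, $k\tau=O(\tau_p)$.
\end{proof}

\subsection{The case $k\to\infty$}

For a probability measure $\nu$ on $\bF_p$, let $\rho_j=\max_a\nu^{*j}(a)$, which is nonincreasing in $j$. We write $\rho_j(q)$ when $\nu=\nu_q$. The following is a version of Kesten's inequality \cite{Kes69}, proved by the method of Hal\'asz \cite{Hal77}.

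\begin{lem}\label{lem:kesten}
If $\rho_j\le1-\gamma$ with $\gamma>0$, and $m\ge2$, then $\rho_{jm}\le1/p+O(\rho_j/\sqrt{\gamma m})$, with an absolute implied constant.
\end{lem}

\begin{proof}
We may assume $j=1$. Let $\phi=|\hat\nu|^2$ and $E_t=\{\xi:1-\phi(\xi)\le t\}$. Since $\sum_\xi\phi(\xi)\le p\rho_1$, we have $|E_t|\le p\rho_1/(1-t)$. Thus $|E_{\gamma/2}|<p$, and $|E_t|\le2p\rho_1$ for $t\le1/2$.

Let $0<t\le\gamma/2$ and $l=\lfloor\sqrt{\gamma/(2t)}\rfloor$. By \eqref{eq:subadd}, the $l$-fold sumset of $E_t$ is contained in $E_{\gamma/2}$. The Cauchy--Davenport theorem gives $l(|E_t|-1)\le2p\rho_1$. Hence $|E_t|-1\le4p\rho_1\sqrt{2t/\gamma}$ for all $0<t\le1/2$. Separating $\xi=0$ and the $\xi$ with $\phi(\xi)<1/2$, we get
\begin{equation*}
\rho_m\le\frac1p\sum_\xi\phi(\xi)^{m/2}\le\frac1p+2^{1-m/2}\rho_1+4\rho_1\int_0^\infty\frac m2e^{-mt/2}\sqrt{2t/\gamma}\,dt.\qedhere
\end{equation*}
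\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anti} for $k\to\infty$]
Let $h=\lfloor k/2\rfloor$ and $J(q)=\{x:q(x)=0\}$. For a real vector $v$, write $v(x)=V_1+V_2$, where $V_1$ is the sum over the first $h$ indices. Then $\uE V_1V_2\ge0$. Conditioning on the indices in $V_1$, and then on those in $V_2$, gives
\begin{equation}\label{eq:halves}
v^T\Sigma_{J(q)}v\le2\rho_h(q)(\uE V_1^2+\uE V_2^2)\le2\rho_h(q)\,v^T\Sigma v.
\end{equation}
So it suffices to show that w.h.p.\ $\rho_h(q)=O(\tau_p)$ for all primes $p$ and all nonconstant kernel vectors $q$. If $k\ge n^6$, this holds for every nonconstant $q$, by Lemma \ref{lem:kesten} with $j=1$ and $\gamma=1/n$. We now assume $k<n^6$ and put $c=10^{-4}$.

We claim that w.h.p.\ every nonconstant kernel vector, modulo every prime, satisfies
\begin{equation}\label{eq:dichotomy}
\rho_4\le24/n\quad\text{or}\quad\rho_h>c\rho_4.
\end{equation}
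List the atoms of $\nu_q$ by decreasing mass as $w_1\ge w_2\ge\cdots$, and put $F_r=w_1+\cdots+w_r$. Consider four independent samples with a prescribed sum. The sample that comes latest in the list is determined by the other three, and its mass is at most that of the latest of those three. Therefore
$$
\rho_4\le4\sum_rw_r(F_r^3-F_{r-1}^3)\le12\sum_rw_r^2F_r^2\le12\max_r\frac{F_r^3}r.
$$
Take as classes the $r$ largest level sets, for an $r$ attaining the maximum, so that $s=nF_r$. If \eqref{eq:dichotomy} fails, then $(s/n)^3>2r/n$. Hence $s>2r$ and $s\ge n^{2/3}$, and moreover
$$
\rho_h(q)\le\rho^*:=12c(s/n)^3/r.
$$

Put $z=s-r\ge s/2$. Lemma \ref{lem:merge} gives a set $Y\subset X$ of $d=n-z$ rows. Given the classes and $Y$, there are at most $W$ choices of $p$. For each of them, fix a class-constant $q'$ that annihilates $Y$ and has $\rho_h(q')\le\rho^*$, if there is one. This vector must annihilate $X\setminus Y$. By \eqref{eq:halves} and Lemma \ref{lem:cond}(2), that has conditional probability at most $(2\rho^*)^z$. There are at most $\binom ns\binom srr^z$ unordered families of classes. So the total probability for given $r$ and $s$ is at most
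$$
W\binom ns\binom sr\binom nz(2r\rho^*)^z\le W\big(8e^3(n/s)^3\cdot24c(s/n)^3\big)^z\le W2^{-z}.
$$
Since $z\ge n^{2/3}/2$ and $W=O(n\log n)$, the sum over $r$ and $s$ tends to $0$. This proves the claim.

If $\rho_4\le24/n$, then Lemma \ref{lem:kesten} with $j=4$ gives $\rho_h\le1/p+O(1/(n\sqrt k))$. Suppose instead that $\rho_h>c\rho_4$. If $\rho_4\le1/2$, the same lemma gives $\rho_h\le1/p+O(\rho_4/\sqrt k)\le1/p+\rho_h/2$ for large $n$. If $\rho_4>1/2$, then $\rho_h>c/2$. By Lemma \ref{lem:sparse}(1), we may assume $\rho_1\le1-C/k$ for a constant $C$ as large as we wish. Lemma \ref{lem:kesten} with $j=1$ then gives $\rho_h\le1/p+c/4\le1/p+\rho_h/2$. In all cases $\rho_h=O(\tau_p)$.
\end{proof}

\section{Convergence at all primes simultaneously}\label{Sec6}

We will resample rows that take part in a linear dependency modulo $p$. The next lemma provides many such rows. Call a prime $p$ \emph{tame} if $k<n^6$ or $p\le n^3$.

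\begin{lem}\label{lem:left}
There is $\alpha>0$ such that w.h.p.\ every set of at most $2\alpha n$ rows of $A$ is linearly independent modulo every tame prime.
\end{lem}

\begin{proof}
We count minimal dependent sets of $s$ rows. First let $s\le n/(8k)$, so that $w:=4ks/n\le1/2$. No element of $[n]$ occurs exactly once among the $ks$ indices of such a set. So at least half of the indices repeat an earlier one. For independent uniform rows, this has probability at most $2^{ks}(ks/n)^{ks/2}=w^{ks/2}$. By Lemma \ref{lem:subsets}, the expected number of these sets is at most $(4ek^2w^{k/2-1})^s$. If $k$ is fixed and $\alpha$ is small, the sum over $1\le s\le2\alpha n$ tends to $0$ by dominated convergence, and we are done. If $k\to\infty$, the sum over $1\le s\le n/(8k)$ tends to $0$.

It remains to treat $k\to\infty$ and $n/(8k)<s\le2\alpha n$, where $\alpha<1/8$. Let $\cE$ be the property that $s$ rows are independent over $\bQ$ and minimally dependent modulo a tame prime $p$. Under $\cE$, there is a set $C$ of $s$ columns on which the rows have rank $s$ over $\bQ$ and rank $s-1$ modulo $p$.

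Fix $C$, take $s$ independent uniform rows, and reveal the positions and values of their indices in $C$. This leaves at most $n^3$ choices of $p$. Each choice determines the dependency up to a scalar, and all its coefficients must be nonzero. The probability that more than half of the indices lie in $C$ is at most $(8\alpha)^{ks/2}\le(8\alpha)^{n/16}$. Otherwise at least $n/16$ indices are independent and uniform outside $C$. Choose $t=\lfloor n/64\rfloor$ of them, say $y_1,\ldots,y_t$, and condition on the rest.

The dependency now reads $\sum_iu_ie_{y_i}=v$, with fixed nonzero coefficients $u_i$ and a fixed vector $v$. This forces $|\mathrm{supp}\,v|\le t$. It also forces $y_i\in\mathrm{supp}\,v\cup\{y_1,\ldots,y_{i-1}\}$ for at least $t/2$ values of $i$. The probability of this is at most $2^t(4t/n)^{t/2}\le2^{-t}$. Thus
$$
P_s(\cE)\le\binom ns\big((8\alpha)^{n/16}+n^32^{-t}\big).
$$
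For a small absolute constant $\alpha$, the second bound of Lemma \ref{lem:subsets} is exponentially small in $n$.
\end{proof}

\begin{prop}\label{prop:tail}
We have
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\bP\big(\cok(A_n)_p\text{ is not cyclic for some prime }p>L\big)=0.
$$
\end{prop}

\begin{proof}
Let $\Omega'$ be the event that the conclusions of Lemma \ref{lem:left} and Proposition \ref{prop:anti} hold, with the same $\alpha$. For a set of rows $Y$, let $\cK_p(Y)\subset\bF_p^n$ be the space of vectors annihilating $Y$. The group $\cok(A)_p$ is not cyclic exactly when $\dim\cK_p(X)\ge2$.

In every subspace $\cK\subset\bF_p^n$ of dimension at least $2$, fix a nonconstant vector $q$. Put $J(\cK)=J(q)$ if $\Sigma_{J(q)}\preceq K\tau_p\Sigma$. In all other cases, including $\dim\cK<2$, put $J(\cK)=\emptyset$. Let $g_p=\alpha n$ if $p$ is tame, and $g_p=1$ otherwise. Primes that are not tame occur only when $k\to\infty$.

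Suppose that $\Omega'$ holds, $p$ is odd, and $\cK=\cK_p(X)$ has dimension at least $2$. The support of any dependency modulo $p$ among the rows of $A$ contains at least $g_p$ rows of $J(\cK)$. Deleting one of them does not change the kernel. The remaining rows are still dependent, so there are at least $g_p$ ways to delete a second row of $J(\cK)$ without changing the kernel.

Let $Y_i$ be a uniformly random $(n-i)$-element subset of $X$. Lemma \ref{lem:cond}(2) gives
$$
\bP\big(\Omega',\ \dim\cK_p(X)\ge2\big)\le\Big(\frac n{g_p}\Big)^2\bP\big(X\setminus Y_2\subset J(\cK_p(Y_2))\big)\le\Big(\frac{nK\tau_p}{g_p}\Big)^2.
$$
Put $Q=nk^{1/4}$. For $p\le Q$ we have $\tau_p\le2/p$. So the primes in $(L,Q]$ contribute at most
$$
\sum_{p>L}\frac{4K^2}{\alpha^2p^2}+\sum_{p>n^3}\frac{4K^2n^2}{p^2}=O\Big(\frac1L+\frac1n\Big).
$$

For $p>Q$ we have $\tau_p\le2/Q$, and we delete only one row. If $\dim\cK_p(Y_1)\ge2$, then $p$ is exceptional for $b(Y_1)$. Given $Y_1$, at most $n\log k/\log n$ exceptional primes exceed $Q$. Let $g=\alpha n$ if $k<n^6$, and $g=1$ otherwise. Then, by Lemma \ref{lem:cond}(2),
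\begin{align*}
\bP\big(\Omega',\ \dim\cK_p(X)\ge2\text{ for some }p>Q\big)&\le\frac ng\,\bP\big(X\setminus Y_1\subset J(\cK_p(Y_1))\text{ for some }p>Q\big)\\
&\le\frac ng\cdot\frac{n\log k}{\log n}\cdot\frac{2K}Q=\frac ng\cdot\frac{2K\log k}{k^{1/4}\log n}.
\end{align*}
This is $O(1/\log n)$ if $k<n^6$, and $O(n^{-1/2})$ if $k\ge n^6$. Since $\bP(\Omega')\to1$, the proof is complete.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:global} and Corollary \ref{cor:cyclic}]
Let $c_p=\prod_{i\ge1}(1-p^{-i})$. Summing \eqref{eq:law} over cyclic groups, we find that the $\nu_{k,p}$-probability of being cyclic is
$$
\begin{cases}
c_p(p^2-p+1)/(p-1)^2&\text{if $p$ is odd and }p\nmid k,\\
c_p\,p/(p-1)&\text{if $p$ is odd and }p\mid k,\\
c_2e^{-\lambda_k}(3+2\lambda_k)&\text{if $p=2$ and $k$ is odd},\\
2c_2e^{-\lambda_k}&\text{if $p=2$ and $k$ is even}.
\end{cases}
$$
For odd $p$ this is at least $1-2/p^2$, uniformly in $k$. So the probability that $\mathcal{Y}_k$ has a noncyclic factor at some prime $p>L$ is $O(1/L)$. Apply Theorem \ref{thm:local} to $\cP\cup\{p:p\le L\}$, let $L\to\infty$, and use Proposition \ref{prop:tail}. This proves Theorem \ref{thm:global}.

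A finite abelian group $G$ is cyclic exactly when $G_{[\emptyset]}$ is trivial. The corollary follows by multiplying the probabilities above and using
\begin{equation*}
\prod_pc_p\frac{p^2-p+1}{(p-1)^2}=\prod_p(1-p^{-6})\prod_{i\ge4}(1-p^{-i})=\frac1{\zeta(6)\prod_{i\ge4}\zeta(i)}.\qedhere
\end{equation*}
\end{proof}

\end{document}
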